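# Extended eigenvarieties for arbitrary reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson and Newton extended the eigenvarieties of overconvergent cohomology across the characteristic $p$ boundary of weight space, for groups that are split at the places above $p$. We remove the hypothesis at $p$, and construct extended eigenvarieties for every connected reductive group over $\mathbb Q$, every parabolic subgroup over $\mathbb Q_p$ and every weight for its Levi factor. When the level in the Levi factor is pro-$p$, the characteristic $p$ locus is independent of this weight. We deduce that an extended eigenvariety can have infinitely many irreducible components inside the locus $p=0$. For general reductive groups, this answers a question of Johansson and Newton.

## 1. Introduction

### 1.1. The boundary of weight space

The analytic locus of the adic spectrum of an Iwasawa algebra consists of a rigid weight space and a boundary in characteristic $p$. Following an idea of Coleman, Andreatta–Iovita–Pilloni [AIP] extended the eigencurve over this boundary, and Liu–Wan–Xiao [LWX] described definite quaternionic eigencurves near it.

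Johansson and Newton [JN, Theorem A] extended Hansen's eigenvarieties [Han] for $\mathrm{Res}^F_{\mathbb Q}\mathbf H$, assuming that $\mathbf H$ is split at all places above $p$. Gulotta [Gul] extended Urban's eigenvarieties [Urb], for groups that are quasi-split at $p$ and have discrete series. Both constructions use a Borel subgroup over $\mathbb Q_p$.

In characteristic zero no Borel subgroup is needed. Eigenvarieties for parabolic subgroups were constructed by Loeffler [Loe] for groups compact modulo centre at infinity, by Hill–Loeffler [HL] from completed cohomology, by Barrera Salazar–Williams [BW21] for groups quasi-split at $p$, and by Tarrach [Tar] in general. Johansson and Newton expected their construction to carry over to quasi-split groups and to Loeffler's setting. We treat all groups and all parabolic subgroups, and then study the resulting boundary.

### 1.2. Extended eigenvarieties for arbitrary groups

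Let $\mathbf G$ be a connected reductive group over $\mathbb Q$, with centre $\mathbf Z$. Let $\mathbf P=\mathbf M\mathbf N$ be a parabolic subgroup of $\mathbf G_{\mathbb Q_p}$, with opposite $\mathbf M\overline{\mathbf N}$, and put $d=\dim\mathbf N$. Italic letters denote $\mathbb Q_p$-points.

Every compact open subgroup $M_0\subset M$ is the Levi part of an *admissible level* $I\subset G$, which comes with an element $t$ of the centre of $M$ (§3.1). Let $K^p$ be any tame level. We take $K=K^pI$ to be neat, which can always be arranged by shrinking $M_0$ and $I$. Put $Z(K)=\mathbf Z(\mathbb Q)\cap K$. Let $\mathbb T=\mathbb T^p[U]$, where $\mathbb T^p$ is a commutative $\mathbb Z_p$-algebra of Hecke operators away from $p$ and $U=[KtK]$.

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with residue field $\mathbb F$. Put
$$\Gamma=M_0/\overline{(M_0\cap \mathbf M^{\rm der}(\mathbb Q_p))Z(K)},\qquad \Lambda=\mathcal O[[\Gamma]],\qquad \mathcal W=\operatorname{Spa}(\Lambda,\Lambda)^{\rm an}.$$
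Let $V\neq0$ be a finite free $\mathcal O$-module with a continuous action of $M_0$ that is trivial on $Z(K)$. It records the part of the weight that is held fixed. For each point $x$ of $\mathcal W$ with values in a local field, we define a distribution module $\mathscr D_x$ induced from the twist of $V$ by $x$.

**Theorem A.** *For every $\mathbf G$, $\mathbf P$, $K$ and $V$ there is an adic space $\mathscr X_V$, locally quasi-finite over $\mathcal W$, with the following properties.*

1. *Above each maximal point $x\in\mathcal W$, of characteristic $0$ or $p$, its points are the Galois orbits of finite slope systems of $\mathbb T$-eigenvalues in $H^*(K,\mathscr D_x)$.*
2. *The locus $p\ne0$ is the eigenvariety built from locally analytic distributions. In dominant algebraic weights, classes of small slope are classical.*
3. *For fixed $t$, it depends on $I$ only through $M_0$. For the data of* [JN] *it is the eigenvariety constructed there.*
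4. *It is finite over the zero locus of a Fredholm series $F_V=\sum c_nT^n\in\Lambda[[T]]$. If $d>0$, then $c_n\in\mathfrak m^{Cn^{1+1/d}-n}$ for an explicit $C>0$, where $\mathfrak m$ is the Jacobson radical of $\Lambda$.*

If $\mathbf G_{\mathbb Q_p}$ is not quasi-split, then $\mathbf M$ is non-abelian even for minimal $\mathbf P$. The algebraic weights are then spread over infinitely many spaces $\mathscr X_V$. Our second result says that these spaces meet at the boundary.

Write $\partial\mathscr X_V$ for the reduced subspace $\{p=0\}$. Our construction also attaches a space $\mathscr X_\sigma$ of characteristic $p$ to a representation $\sigma$ of $M_0$ over $\mathbb F$.

**Theorem B.** *The space $\partial\mathscr X_V$ is contained in the union of the $\mathscr X_\sigma$, where $\sigma$ runs over the composition factors of $V\otimes\mathbb F$. Equality holds if every such $\sigma$ embeds in $V\otimes\mathbb F$. In particular, if $M_0$ is pro-$p$, then $\partial\mathscr X_V$ is independent of $V$.*

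Johansson and Newton ask whether an extended eigenvariety can have an irreducible component contained in $\{p=0\}$ [JN, §1.4]. Theorem B allows us to produce such components.

**Theorem C.** *For every prime $p$ there are an inner form $\mathbf G$ of $\mathrm{PGL}_4$ over $\mathbb Q$, a minimal parabolic subgroup $\mathbf P\subsetneq\mathbf G_{\mathbb Q_p}$, a neat level $K$, and a lattice $V$ in an irreducible algebraic representation of $\mathbf M$, such that $\mathscr X_V$ has infinitely many isolated points of characteristic $p$. The same holds with $\mathbf G$ split at $p$ and $\mathbf P$ of type $(2,2)$.*

Thus $\mathscr X_V$ need not be the Zariski closure of its rigid part.

### 1.3. Outline of the construction

We first let the Hecke monoid act on measures with coefficients in $\Lambda$, and bound its matrix entries by powers of $\mathfrak m$. These bounds generalize those of [LWX] for $\mathrm{GL}_2$. We prove them in the Iwasawa algebra of a uniform normal subgroup of $I$, an idea taken from [JN, §3.3]. We obtain this subgroup from a lattice in the Lie algebra, so no integral model of $\mathbf G$ is needed.

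The bounds give the Banach modules, the compactness of $U$ and the estimate for $c_n$. For definite unitary groups split at $p$, an estimate with this exponent is due to Ye [Ye]. The passage from these data to an adic space follows [Han] and [JN].

Theorem B is a dévissage in the lowest nonzero degree of cohomology. For Theorem C we compare two choices of $V$. For trivial $V$, the tensor product lift from $\mathrm{GL}_2\times\mathrm{GL}_2$ and the results of [LWX] give infinitely many boundary points. For the second $V$, no algebraic twist is the weight of a self-dual representation of $\mathbf G$, and this forces $\mathscr X_V$ to have dimension zero. The use of this purity condition to bound the dimension of $p$-adic families goes back to Calegari–Mazur [CM] and Ash–Pollack–Stevens [APS].

### 1.4. Questions

The examples of Theorem C do not include a case where $\mathbf P$ is a Borel subgroup. So the question on components in characteristic $p$ remains open in the precise setting of [JN]. We also do not know whether the inclusion in Theorem B is always an equality.

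### 1.5. An outline of the paper

Section 2 recalls the spectral theory that we use. Section 3 constructs the distribution modules. Theorems A, B and C are proved in Sections 4, 5 and 6 respectively.

## 2. Preliminaries

### 2.1. Fredholm theory

A *coefficient ring* is a complete Tate ring with a Noetherian ring of definition. Slopes are measured with a chosen topologically nilpotent unit $\varpi$. A polynomial $Q$ is *multiplicative* if its leading coefficient is a unit, and we put $Q^*(T)=T^{\deg Q}Q(1/T)$. The next two results extend work of Coleman and Buzzard.

**Theorem 2.1.1** ([JN, §§2.1–2.2]). *Let $u$ be a compact operator on a potentially orthonormalizable Banach module $C$ over a coefficient ring $R$.*

1. *The series $F=\det(1-Tu)$ is entire. It is computed by principal minors in any potential orthonormal basis.*
2. *Suppose that $F=QS$, where $Q$ is a multiplicative polynomial and $S$ is a Fredholm series coprime to $Q$. Then $C=C_Q\oplus C'$, where $C_Q=\ker Q^*(u)$ is finite projective, $u$ is invertible on $C_Q$, and $Q^*(u)$ is invertible on $C'$. The projectors lie in the closure of $R[u]$. A slope $\le h$ factorization is coprime and gives the slope $\le h$ decomposition of $C$.*
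3. *If $u=\iota w$, with $\iota$ a compact map from another such module and $w$ bounded, then $w\iota$ has the same Fredholm series, and $\iota$ identifies the two summands attached to $Q$.*

Let $F$ be a Fredholm series over an adic space $\mathcal W$ that is locally of the form $\operatorname{Spa}(R,R^\circ)$ for a coefficient ring $R$. Let $\mathscr Z\subset\mathbb A^1_{\mathcal W}$ be its zero locus. A *slope datum* $(\mathcal U,h)$ consists of such an open $\mathcal U$, a choice of $\varpi$, and $h\in\mathbb Q_{\ge0}$, such that
$$\mathscr Z_{\mathcal U,h}=\mathscr Z|_{\mathcal U}\cap\{|T|\le|\varpi|^{-h}\}$$
is finite of constant degree over $\mathcal U$.

**Theorem 2.1.2** ([AIP, Annexe B], [JN, §2.3]). *The map $\mathscr Z\to\mathcal W$ is flat and locally quasi-finite. The $\mathscr Z_{\mathcal U,h}$ attached to slope data cover $\mathscr Z$. For each slope datum, $F$ has a slope $\le h$ factorization $QS$ over $\mathcal U$, and $\mathcal O(\mathscr Z_{\mathcal U,h})=\mathcal O(\mathcal U)[T]/(Q)$.*

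A *maximal point* is a point given by a maximal ideal of an open affinoid. The affinoid rings of all spaces considered below are Jacobson, and their residue fields at maximal ideals are local fields [JN, Appendix A]. A connected Tate affinoid open of $\operatorname{Spa}(\mathbb Z_p[[X]])^{\rm an}$ has a Dedekind domain as its ring of functions [JN, §6.1].

### 2.2. Points of small slope

We use the usual accumulation argument in the following form.

**Lemma 2.2.1.** *Let $\mathscr Z$ be a Fredholm hypersurface over the rigid open unit disc. Let $\Xi$ be a nonempty set of $\mathbb Q_p$-points of the disc with no isolated point, and let $f:\Xi\to\mathbb R$ have finite sublevel sets. Then the points $(x,a^{-1})\in\mathscr Z$ with $x\in\Xi$ and $v_p(a)<f(x)$ are Zariski dense in each irreducible component of $\mathscr Z$.*

*Proof.* A component is itself a Fredholm hypersurface [Con, §4.2]. Its image is therefore the complement of a proper analytic subset of the disc, and so meets $\Xi$. A point above $\Xi$ has an affinoid neighbourhood in the component that is finite and surjective over a neighbourhood of its weight. There $v_p(a)$ is bounded, so this affinoid contains infinitely many of the points in question. A proper analytic subset of an irreducible curve meets an affinoid in a finite set. ∎

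## 3. Distribution modules

### 3.1. Admissible levels

**Definition 3.1.1.** Let $I\subset G$ be a compact open subgroup, and let $\overline N_0,M_0,N_0$ be its intersections with $\overline N,M,N$. Let $t$ lie in the centre of $M$, with $t=1$ if $d=0$. We call $(I,t)$ *admissible* if:

1. multiplication $\overline N_0\times M_0\times N_0\to I$ is bijective;
2. $t\overline N_0t^{-1}\subset\overline N_0$ and $t^{-1}N_0t\subset N_0$;
3. there is an $\mathrm{Ad}(I)$-stable lattice $\mathfrak l=\mathfrak l^-\oplus\mathfrak l^0\oplus\mathfrak l^+$ in $\operatorname{Lie}\overline N\oplus\operatorname{Lie}M\oplus\operatorname{Lie}N$ with $\mathrm{Ad}(t)\mathfrak l^-\subset p\mathfrak l^-$.

The pairs used in [JN] are admissible, with $\mathfrak l$ the Lie algebra of the integral model.

Let $\mathfrak l=\mathfrak l^-\oplus\mathfrak l^0\oplus\mathfrak l^+$ be any lattice of this shape. For large $k$, the sets $J=\exp(p^k\mathfrak l)$ and $J^\bullet=\exp(p^k\mathfrak l^\bullet)$ are uniform pro-$p$ groups, and $\mathrm{Ad}(J)$ preserves $\mathfrak l$. The exponentials of a basis form a minimal generating set, so $J=J^-J^0J^+$. See [DDMS, Theorem 4.9 and §9.4].

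**Lemma 3.1.2.** *Every compact open subgroup $M_0\subset M$ comes from an admissible pair $(I,t)$. We may take $I$ inside any open subgroup of $G$ containing $M_0$.*

*Proof.* Choose a central cocharacter $\mu$ of $\mathbf M$, defined over $\mathbb Q_p$, whose weights on $\operatorname{Lie}\overline N$ are positive. Take $\mu$ trivial if $d=0$. Put $t=\mu(p)$. Choose an $M_0$-stable lattice in each weight space of $\mu$, and let $\mathfrak l$ be their sum.

Take $k$ so large that $J^0\subset M_0$ and that $J$ lies in the given open subgroup. Since $M_0$ normalizes each $J^\bullet$, the set $I=JM_0=J^-M_0J^+$ is a group. Condition (1) follows from uniqueness of factorization in $\overline NMN$. Conditions (2) and (3) follow from the choice of $\mu$ and $\mathfrak l$. ∎

Let $(I,t)$ and $(I',t)$ be admissible with the same $M_0$. Suppose that
$$t^j\overline N{}'_0t^{-j}\subset\overline N_0,\qquad t^{-j}N_0t^j\subset N'_0.\tag{3.1}$$
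This holds for all large $j$, and for all $j\geq0$ if $I=I'$. Condition (1) then gives
$$It^jI'=\coprod_{x\in\overline N_0/t^j\overline N{}'_0t^{-j}}xt^jI'.\tag{3.2}$$
In particular $It^jI\cdot It^kI=It^{j+k}I$, and $\Delta=\bigcup_{j\ge0}It^jI$ is a monoid.

### 3.2. Integral distributions

It costs nothing to allow a general family of weights. Let $A$ be a complete Noetherian semilocal $\mathbb Z_p$-algebra with Jacobson radical $\mathfrak m$ and $A/\mathfrak m$ finite. Let $\mathcal V$ be a finite free $A$-module with a continuous action of $M_0$. Theorem A concerns $A=\Lambda$ and $\mathcal V=V\otimes_{\mathcal O}\Lambda$. For real $c$ we write $\mathfrak m^c=\mathfrak m^{\max(0,\lceil c\rceil)}$.

Let $P_t=M_0t^{\mathbb Z}N$ act on $\mathcal V$, with $t$ and $N$ acting trivially. The set $\Omega=IP_t=\overline N_0P_t$ is stable under left multiplication by $\Delta$.

Let $\mathbf D$ be the $A$-dual of the module of continuous functions $f:\Omega\to\operatorname{Hom}_A(\mathcal V,A)$ satisfying $f(xy)(v)=f(x)(yv)$ for $y\in P_t$. Write $x\otimes v$ for the functional $f\mapsto f(x)(v)$. Restriction to $\overline N_0$ gives
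$$\mathbf D=\mathbb Z_p[[\overline N_0]]\mathbin{\widehat\otimes}_{\mathbb Z_p}\mathcal V .$$
The monoid $\Delta$ acts continuously on this profinite module, and
$$g(x\otimes v)=gx\otimes v,\qquad xy\otimes v=x\otimes yv\qquad(g\in\Delta,\ y\in P_t).$$

Fix $J=\exp(p^k\mathfrak l)$ with $k$ so large that $J\subset I$ and $J^0$ acts trivially on $\mathcal V/\mathfrak m\mathcal V$. Then $J$ is normal in $I$, and every element of $tJ^-t^{-1}$ is a $p$-th power in $J^-$.

We recall a fact about a uniform group with minimal generators $g_i$ [DDMS, §7.4]. Put $\mathbf b^\alpha=\prod_i(g_i-1)^{\alpha_i}$. Each element of the Iwasawa algebra over $\mathbb Z_p$ is uniquely a sum $\sum c_\alpha\mathbf b^\alpha$ with $c_\alpha\in\mathbb Z_p$. If $\mathfrak a$ is the maximal ideal, then
$$\sum c_\alpha\mathbf b^\alpha\in\mathfrak a^n\quad\Longrightarrow\quad v_p(c_\alpha)\ge n-|\alpha|\ \text{ for all }\alpha.\tag{3.3}$$

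From now on $\mathbf b^\alpha$ refers to $J^-$. Choose representatives $s$ for $\overline N_0/J^-$ and a basis $(v_i)$ of $\mathcal V$. A *monomial* is an element $e=s\mathbf b^\alpha\otimes v_i$, and its degree is $|e|=|\alpha|$. We have $\mathbf D=\prod_eAe$. For a continuous linear map $u$, write $u(e)=\sum_{e'}u_{e'e}e'$.

**Proposition 3.2.1.**

1. *If $g\in I$, then $g_{e'e}\in\mathfrak m^{|e|-|e'|}$.*
2. *If $g\in ItI$, then $g_{e'e}\in\mathfrak m^{|e|-|e'|/p}$.*
3. *Under (3.1), there is $c\ge1$ such that the entries of $t^j:\mathbf D'\to\mathbf D$ lie in $\mathfrak m^{|e|/c-|e'|-1}$. Here the monomials may be formed from any uniform open normal subgroups of $\overline N{}'_0$ and $\overline N_0$.*

*Proof.* (1) Write $gs=s'xy$, with $s'$ one of the representatives, $x\in J^-$ and $y\in M_0N_0$. Then
$$g(s\mathbf b^\alpha\otimes v)=s'\,(xy\mathbf b^\alpha y^{-1})\otimes yv .$$
As $J$ is normal, the element in parentheses lies in the $|\alpha|$-th power of the maximal ideal of $\mathbb Z_p[[J]]$. Expand it as $\sum c_{\beta\gamma\delta}\mathbf b^\beta\mathbf b_0^\gamma\mathbf b_+^\delta$, using generators of $J^-$, $J^0$ and $J^+$ in this order. By (3.3),
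$$v_p(c_{\beta\gamma\delta})\ge|\alpha|-|\beta|-|\gamma|-|\delta|.$$
Now $\mathbf b_+^\delta$ kills $\mathcal V$ if $\delta\ne0$, and $\mathbf b_0^\gamma\mathcal V\subset\mathfrak m^{|\gamma|}\mathcal V$. Since $p\in\mathfrak m$, the coefficient of $s'\mathbf b^\beta$ lies in $\mathfrak m^{|\alpha|-|\beta|}\mathcal V$.

(2) First take $g=t$. Let $\mathfrak a$ be the maximal ideal of $\mathbb Z_p[[J^-]]$. For $x\in J^-$, the element $txt^{-1}$ is a $p$-th power in $J^-$, so $txt^{-1}-1\in(p)+\mathfrak a^p$. Hence $t(s\mathbf b^\alpha\otimes v)=s'z\otimes v$ for some $s'$ and some
$$z\in\sum_{i=0}^{|\alpha|}p^i\mathfrak a^{p(|\alpha|-i)}.$$
By (3.3), the coefficient of $\mathbf b^\beta$ in the $i$-th term has valuation at least
$$i+\max\bigl(0,\,p(|\alpha|-i)-|\beta|\bigr)\ \ge\ |\alpha|-|\beta|/p .$$
This proves the claim for $t$. For $g_1tg_2$ with $g_1,g_2\in I$, multiply the three matrices and use
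$$(n_1-n_2)^++(n_2-n_3/p)^++(n_3-n_4)^+\ \ge\ n_1-n_4/p,$$
where $a^+=\max(a,0)$.

(3) Let $\mathfrak j$ be the kernel of $\mathbb Z_p[[\overline N_0]]\to\mathbb F_p[\overline N_0/J^-]$. By normality, $\mathfrak j^n=\bigoplus_ss\,\mathfrak a^n$. Since $\overline N_0/J^-$ is a finite $p$-group, there is $c$ such that every product of $c$ elements $x-1$, with $x\in\overline N_0$, lies in $\mathfrak j$. So $t^j$ sends a monomial of degree $n$ into $\mathfrak j^{\lfloor n/c\rfloor}\otimes\mathcal V$. Now apply (3.3). ∎

### 3.3. Completions

Let $A\to R$ be a continuous map to a coefficient ring. Choose a ring of definition $R_0$ containing the compact image of $A$, and a topologically nilpotent unit $\varpi\in R_0$. Put $v(r)=\sup\{n:r\in\varpi^nR_0\}$. Choose $m\geq 1$ with $\mathfrak m^mR_0\subset\varpi R_0$. For $0<\epsilon\le1/m$ and every real $c$,
$$v(\mathfrak m^c)\ge\epsilon c-1.\tag{3.4}$$

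**Definition 3.3.1.** For $\epsilon>0$, put
$$\mathcal D^\epsilon_R=\Bigl\{\sum_er_ee:\ r_e\in R,\ v(r_e)+\epsilon|e|\to\infty\Bigr\},$$
with valuation $\inf_e(v(r_e)+\epsilon|e|)$. Put $\mathscr D_R=\bigcap_{\epsilon>0}\mathcal D^\epsilon_R$. If $R$ is the residue field of a point $x$, we also write $\mathscr D_x$.

The elements $\varpi^{-\lfloor\epsilon|e|\rfloor}e$ form a potential orthonormal basis of $\mathcal D^\epsilon_R$. For $\epsilon'<\epsilon$, the inclusion $\mathcal D^{\epsilon'}_R\to\mathcal D^\epsilon_R$ is the limit of its truncations in degree, so it is compact.

**Proposition 3.3.2.** *Let $0<\epsilon\le1/m$.*

1. *The monoid $\Delta$ acts on $\mathcal D_R^\epsilon$. The elements of $I$ act by uniformly bounded operators, and those of $ItI$ map $\mathcal D_R^\epsilon$ boundedly into $\mathcal D_R^{\epsilon/p}$.*
2. *The $\Delta$-module $\mathscr D_R$ is independent of $R_0$, $\varpi$ and the choice of monomials. Under (3.1), $t^j$ induces a map $\mathscr D'_R\to\mathscr D_R$.*
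3. *For a continuous map $R\to R'$ and compatible choices, $\mathcal D^\epsilon_R\widehat\otimes_RR'=\mathcal D^\epsilon_{R'}$.*
4. *If $R$ is a $\mathbb Q_p$-affinoid algebra, then $\mathscr D_R$ is the module of locally analytic distributions on $\overline N_0$ with values in $\mathcal V\otimes_AR$.*

*Proof.* Suppose that $u_{e'e}\in\mathfrak m^{a|e|-b|e'|-1}$ with $a,b>0$. By (3.4),
$$v(u_{e'e})+b\epsilon|e'|\ge a\epsilon|e|-2.$$
Each column has entries in $R_0$, so it lies in $\mathcal D_R^{b\epsilon}$. Thus the matrix defines a map $\mathcal D_R^{a\epsilon}\to\mathcal D_R^{b\epsilon}$ that lowers valuations by at most $2$. The map $\mathbf D\to\mathcal D^\epsilon_R$ is continuous for the profinite topology, and its image spans a dense submodule. Hence these extensions respect composition.

Proposition 3.2.1 now gives (1) and the last assertion of (2). The case $I=I'$, $j=0$ gives independence of the monomials. A sum lies in $\mathscr D_R$ exactly when $\varpi^{\lfloor\epsilon|e|\rfloor}r_e\to0$ for every $\epsilon>0$. This condition does not involve $R_0$. It does not depend on $\varpi$, because $\varpi'^{\,n}/\varpi$ is topologically nilpotent for any other choice $\varpi'$ and large $n$.

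Part (3) is visible on the bases. Part (4) is Amice's characterization of locally analytic functions by exponential decay of their Mahler coefficients, applied on each coset $sJ^-$ (see [JN, §3.2]). ∎

## 4. Overconvergent cohomology and eigenvarieties

Assume that $K$ is neat and that $Z(K)$ acts trivially on $\mathcal V$. In this section $\mathcal W=\operatorname{Spa}(A,A)^{\rm an}$.

### 4.1. The Fredholm series

Let $Y_K=\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A)/KK_\infty\mathbf Z(\mathbb R)$, where $K_\infty$ is the identity component of a maximal compact subgroup of $\mathbf G(\mathbb R)$. A $\Delta$-module $\mathcal M$ on which $Z(K)$ acts trivially defines a local system on $Y_K$, with cohomology $H^*(K,\mathcal M)$.

Fix a Borel–Serre complex $C^\bullet(K,\mathcal M)$ computing this cohomology ([Han, §2.1], [Urb, §4.2]). It is bounded, its terms are finite sums of copies of $\mathcal M$, and its differentials are matrices over $\mathbb Z[I]$. A Hecke operator $[KgK]$ is induced by a chain map given by matrices over $\mathbb Z[Ig_pI]$. All these matrices are independent of $\mathcal M$. Let $\widetilde U$ be such a lift of $U$.

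The monomials in the copies of $\mathbf D$ form a topological basis of $\bigoplus_iC^i(K,\mathbf D)$. Let $r$ be the number of them of degree $0$.

**Theorem 4.1.1.** *There is a series $F=\sum c_nT^n\in A[[T]]$ such that, for every $R$ and all small $\epsilon$, the operator $\widetilde U$ on $\bigoplus_iC^i(K,\mathcal D_R^\epsilon)$ is compact and its Fredholm series is the image of $F$. If $d>0$, then*
$$c_n\in\mathfrak m^{Cn^{1+1/d}-n},\qquad C=\Bigl(1-\frac1p\Bigr)\frac d{d+1}\,r^{-1/d}.$$

*Proof.* If $d=0$ the modules are finite free and there is nothing to prove. Let $d>0$. Compactness follows from Proposition 3.3.2(1).

By Proposition 3.2.1(2), the principal minor of $\widetilde U$ on distinct monomials $e_1,\dots,e_n$ lies in $\mathfrak m^{(1-1/p)\sum|e_i|}$. So the sum of all these minors converges in $A$, and we define it to be $(-1)^nc_n$.

At most $r(a+1)^d$ monomials have degree $\le a$. Hence the $i$-th smallest degree is at least $(i/r)^{1/d}-1$, and
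$$\sum_{i=1}^n|e_i|\ \ge\ \frac d{d+1}r^{-1/d}n^{1+1/d}-n.$$
This gives the bound.

Finally, the basis of $\mathcal D^\epsilon_R$ differs from the monomials by a diagonal rescaling. As Gulotta observed [Gul, §4.4], such a rescaling leaves the principal minors unchanged. ∎

### 4.2. Eigenvarieties

Let $\mathscr Z\subset\mathbb A^1_{\mathcal W}$ be the zero locus of $F$. Suppose that $F=QS$ is a coprime factorization over $R$. The projectors of Theorem 2.1.1(2) are limits of polynomials in $\widetilde U$, so they are chain maps. They cut out a complex $C_Q^\bullet$ of finite projective $R$-modules.

By Theorem 2.1.1(3) and Proposition 3.3.2(1), $C^\bullet_Q$ is independent of $\epsilon$. It is therefore a summand of $C^\bullet(K,\mathscr D_R)$, and $Q^*(\widetilde U)$ is bijective on the complement. Thus
$$H^*(C_Q^\bullet)=\ker\bigl(Q^*(U)\mid H^*(K,\mathscr D_R)\bigr).$$
This module is $\mathbb T$-stable. For a slope $\le h$ factorization it is $H^*(K,\mathscr D_R)_{\le h}$.

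We view $C_Q^\bullet$ as a complex over $R[T]/(Q)$, with $T$ acting as $\widetilde U^{-1}$. It commutes with base change in $R$, by Proposition 3.3.2(3). If $Q=Q_1Q_2$ with coprime factors, then $C_Q^\bullet\otimes_{R[T]}R[T]/(Q_1)=C^\bullet_{Q_1}$ by the Chinese remainder theorem. As in [JN, §4.1], these two compatibilities say that the $C_Q^\bullet$ glue to a complex of coherent sheaves on $\mathscr Z$. Its cohomology $\mathscr H^*$ carries an action of $\mathbb T$.

**Definition 4.2.1.** The *extended eigenvariety* $\mathscr X$ is the relative adic spectrum of the coherent $\mathcal O_{\mathscr Z}$-subalgebra of $\mathscr End(\mathscr H^*)$ generated by $\mathbb T$.

The map $\mathscr X\to\mathscr Z$ is finite, and its image is the support of $\mathscr H^*$.

**Proposition 4.2.2.** *Let $x$ be a maximal point of $\mathcal W$ with residue field $L$. The points of $\mathscr X$ above $x$ correspond to the Galois orbits of systems of eigenvalues $\phi:\mathbb T\to\overline L$ that occur in $H^*(K,\mathscr D_x)\otimes_L\overline L$ and satisfy $\phi(U)\ne0$.*

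*Proof.* We follow [Han, §4.3]. If $\phi$ occurs, then $(x,\phi(U)^{-1})$ lies on $\mathscr Z$, since otherwise $\widetilde U-\phi(U)$ would be invertible. So in both directions we may work on a piece $\mathscr Z_{\mathcal U,h}$ containing this point. Let $R=\mathcal O(\mathcal U)$, let $Q$ be the corresponding factor of $F$, and let $\mathfrak q\subset\mathbb T\otimes R$ be the maximal ideal given by $(\phi,x)$.

Lift each Hecke operator to a chain map and compose with the projector onto $C_Q^\bullet$. This makes the spectral sequence
$$\operatorname{Tor}^R_{-i}(H^j(C_Q^\bullet),L)\Rightarrow H^{i+j}(C_Q^\bullet\otimes_RL)$$
equivariant for $\mathbb T$. Localize it at $\mathfrak q$. If $H^*(C_Q^\bullet)_{\mathfrak q}=0$, then the abutment vanishes. Otherwise let $j$ be the top degree with $H^j(C_Q^\bullet)_{\mathfrak q}\neq0$. Then
$$H^j(C^\bullet_Q\otimes L)_{\mathfrak q}=H^j(C^\bullet_Q)_{\mathfrak q}\otimes L,$$
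which is nonzero by Nakayama's lemma. ∎

**Proposition 4.2.3.** *The space $\mathscr X$ is independent of the monomials, the Borel–Serre complex and $\widetilde U$. Admissible pairs $(I,t)$ and $(I',t)$ with the same $M_0$ give isomorphic spaces, provided that both levels are neat.*

*Proof.* Let $F$ and $F'$ be the series given by two sets of choices. A slope datum $(\mathcal U,h)$ for $FF'$, with $\mathcal U$ connected, is a slope datum for each factor. Indeed, the piece for a factor is closed in a space finite over $\mathcal U$, and it is flat over $\mathcal U$. So it suffices to identify the $\mathbb T$-modules $H^*(K,\mathscr D_R)_{\le h}$, naturally in $R$.

If $I=I'$, this is Proposition 3.3.2(2). In general, take $j$ large and consider
$$\Phi=[Kt^jK']:H^*(K',\mathscr D'_R)\to H^*(K,\mathscr D_R),\qquad\Psi=[K't^jK].$$
These maps commute with $\mathbb T^p$. Multiplying the representatives in (3.2) gives
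$$U\Phi=[Kt^{j+1}K']=\Phi U',\qquad\Phi\Psi=U^{2j},\qquad\Psi\Phi=U'^{\,2j}.$$
So $\Phi$ is a $\mathbb T$-equivariant isomorphism on the parts of slope $\le h$. ∎

For the data of [JN], our $\mathscr D_R$ is their module $\mathscr D_\kappa$, with the same action of $I$ and $t$. To see this, use Proposition 3.2.1(3) to pass to their uniform subgroup of $\overline N_0$, and compare the growth conditions. The first paragraph of the last proof then identifies $\mathscr X$ with their eigenvariety.

### 4.3. Classical points

Control theorems of the following kind are known in characteristic zero [Urb, Loe, BW21, Tar]. We prove one for our levels and modules, since §6 needs the exact bound. If $d=0$ the distribution module is already the classical one, so assume $d>0$.

Let $E/\mathbb Q_p$ be a finite extension splitting $\mathbf G$. Choose a split maximal torus in $\mathbf M_E$ and a Borel subgroup of $\mathbf P_E$ containing it. Let $\mathcal L_\lambda$ be the irreducible representation of $\mathbf G_E$ of highest weight $\lambda$. We let $g\in It^jI$ act on it by $\lambda(t)^{-j}g$. Put
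$$h_\lambda=\min_\beta\,(\langle\lambda,\beta^\vee\rangle+1)\,v_p(\beta(t)^{-1}),$$
where $\beta$ runs over the simple roots that are not roots of $\mathbf M$.

**Proposition 4.3.1.** *Let $A\to E$ be such that $\mathcal V\otimes_AE\cong\mathcal L_\lambda^{\mathbf N}$. For $h<h_\lambda$ there is a $\mathbb T$-equivariant isomorphism $H^*(K,\mathscr D_E)_{\le h}\cong H^*(K,\mathcal L_\lambda)_{\le h}$.*

*Proof.* The element $\mathbf b^\alpha$ kills $\mathcal L_\lambda$ when $|\alpha|$ is large. So $x\otimes v\mapsto xv$, for $x\in\overline N_0$, defines a continuous $\Delta$-equivariant map $\mathcal D^\epsilon_E\to\mathcal L_\lambda$. It is surjective because $\overline N_0$ is Zariski dense in $\overline{\mathbf N}$. Let $\mathcal K$ be its kernel.

We claim that every nonzero eigenvalue $a$ of $t$ on $\mathcal K$ has $v_p(a)\ge h_\lambda$. Enlarge $E$ and let $\mu$ be an eigenvector. Then $\mu=a^{-j}t^j\mu$ for all $j$, so $\mu\in\mathscr D_E$.

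By Amice's theorem in logarithmic coordinates, the regular functions on $\overline{\mathbf N}$ are dense in the locally analytic functions on $\overline N_0$. The ring of regular functions is a direct sum of finite-dimensional $t$-eigenspaces, and $\mu$ vanishes on all but one of them. Hence $\mu$ lies in the graded dual, which is the generalized Verma module $U(\operatorname{Lie}\overline N)\otimes\mathcal L_\lambda^{\mathbf N}$.

The kernel of the map from this module to $\mathcal L_\lambda$ is generated by highest weight vectors of weights $\lambda-(\langle\lambda,\beta^\vee\rangle+1)\beta$, with $\beta$ as above [Hum, §21.4]. On the weight space of weight $\nu$, the element $t$ acts by $(\nu-\lambda)(t)$. Every positive root takes a value of valuation $\le0$ at $t$. This proves the claim.

The operator $t$ is compact on $\mathcal K$, so its spectral radius is the largest absolute value of an eigenvalue, by [Ser]. Fix $h<h'<h_\lambda$. Then $\|t^j\|=O(p^{-h'j})$ on $\mathcal K$. The map $\widetilde U^j$ is a matrix over $\mathbb Z[It^jI]$, and $I$ acts by uniformly bounded operators. Hence $\|\widetilde U^j\|=O(p^{-h'j})$ on $C^\bullet(K,\mathcal K)$.

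So $\widetilde U-a$ is invertible on this complex whenever $v_p(a)\le h$. It follows that $C^\bullet(K,\mathcal D^\epsilon_E)\to C^\bullet(K,\mathcal L_\lambda)$ is an isomorphism on the parts of slope $\le h$. ∎

Theorem A follows from Theorem 4.1.1 and Propositions 3.3.2(4), 4.2.2, 4.2.3 and 4.3.1.

## 5. The boundary

### 5.1. Dependence on the weight

We return to $A=\Lambda$ and put $\overline V=V\otimes\mathbb F$. Fix $J$ such that $J^0$ acts trivially on $\overline V$, and fix the Borel–Serre complex and $\widetilde U$. For a subquotient $\sigma$ of $\overline V$, apply §4 to the ring $\mathbb F[[\Gamma]]$ and the module $\sigma\otimes\mathbb F[[\Gamma]]$. This gives $F_\sigma$ and $\mathscr X_\sigma$.

Any finite collection of our eigenvarieties consists of closed subspaces of a single space. That space is defined by the action of $\mathbb T$ on the direct sum of their sheaves $\mathscr H^*$, viewed on $\mathbb A^1_{\mathcal W}$. Unions and inclusions are taken there, with reduced structures.

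**Theorem 5.1.1.** *Let $\sigma_1,\dots,\sigma_n$ be the composition factors of $\overline V$, listed with multiplicity.*

1. *The image of $F_V$ in $\mathbb F[[\Gamma]][[T]]$ is $\prod_jF_{\sigma_j}$.*
2. *We have $\partial\mathscr X_V\subset\bigcup_j\mathscr X_{\sigma_j}$.*
3. *Equality holds if every $\sigma_j$ embeds in $\overline V$, or if $Y_K$ is finite.*

*Proof.* A composition series of $\overline V$ puts the reduction of $\widetilde U$ in block triangular form. This gives (1).

The rings involved are Jacobson, so (2) and (3) can be checked on maximal points. Fix a maximal point $x\in\mathcal W$ of characteristic $p$, and a system of eigenvalues $\phi$ with $\phi(U)\ne0$. For a subquotient $\sigma$ of $\overline V$, let $\mathcal H^i(\sigma)$ be the generalized $\phi$-eigenspace in $H^i(K,\mathscr D_x(\sigma))$, after extending scalars.

As a vector space, $\mathscr D_x(\sigma)$ is the tensor product of $\sigma$ with a space independent of $\sigma$. So $\sigma\mapsto\mathscr D_x(\sigma)$ is an exact functor to $\Delta$-modules. Over a field, slope decompositions exist and are functorial, and the parts of bounded slope are finite-dimensional. Hence a short exact sequence of subquotients gives a long exact sequence of the $\mathcal H^i$.

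If $\mathcal H^*(\sigma_j)=0$ for all $j$, then $\mathcal H^*(\overline V)=0$ by induction on length. By Proposition 4.2.2, this is (2).

Otherwise, let $i$ be the smallest degree in which some $\mathcal H^i(\sigma_j)$ is nonzero, and fix such a $j$. By induction on length, $\mathcal H^{i-1}$ vanishes on every subquotient of $\overline V$. If $\sigma_j$ embeds in $\overline V$, the exact sequence
$$0=\mathcal H^{i-1}(\overline V/\sigma_j)\to\mathcal H^i(\sigma_j)\to\mathcal H^i(\overline V)$$
shows that $\mathcal H^i(\overline V)\neq0$. If $Y_K$ is finite, only $\mathcal H^0$ is nonzero. It is then exact, and the same conclusion holds. This proves (3). ∎

**Corollary 5.1.2.** *If $M_0$ is pro-$p$, then $\partial\mathscr X_V=\partial\mathscr X_{\mathcal O}$ for every $V\ne0$.*

*Proof.* Every composition factor of $\overline V$ is trivial, and $\overline V^{M_0}\ne0$. ∎

This proves Theorem B.

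## 6. Components in characteristic $p$

### 6.1. An inner form of $\mathrm{PGL}_4$

Let $D$ be a quaternion algebra over $\mathbb Q_p$, split or not, with a maximal order $\mathcal O_D$. Fix distinct primes $\ell_1,\ell_2,\ell_3$ not dividing $6p$. Let $B$ be the central division algebra of degree $4$ over $\mathbb Q$ with
$$\operatorname{inv}_pB=\operatorname{inv}D,\qquad\operatorname{inv}_{\ell_1}B=\tfrac14,\qquad\operatorname{inv}_{\ell_2}B=-\tfrac14-\operatorname{inv}D,$$
which is split at all other places. Put $\mathbf G=B^\times/\mathbb G_m$. Then $Y_K$ is compact, $\mathbf G(\mathbb R)=\mathrm{PGL}_4(\mathbb R)$ and $G=\mathrm{GL}_2(D)/\mathbb Q_p^\times$.

Let $\mathbf P$ be the upper triangular subgroup and $\mathbf M$ the diagonal subgroup. If $D$ is a division algebra, then $\mathbf P$ is minimal. If $D$ is split, then $\mathbf G$ is split at $p$ and $\mathbf P$ has type $(2,2)$. The character
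$$\chi(\operatorname{diag}(a,b))=\operatorname{Nrd}(a)/\operatorname{Nrd}(b)$$
identifies $\mathbf M/\mathbf M^{\rm der}$ with $\mathbb G_m$.

Let $\tau$ be the Steinberg representation of $D^\times$ if $D$ is split, and the trivial representation otherwise. Put $q=p$ for odd $p$ and $q=4$ for $p=2$, and let $\gamma=\exp(q)$.

Choose an open pro-$p$ subgroup $M_0$ of the image of $\mathcal O_D^\times\times\mathcal O_D^\times$, and an admissible pair $(I,t)$ with $t=\operatorname{diag}(1,p)$, as in Lemma 3.1.2. Take $M_0$ and $I$ small enough that $K$ is neat for every $K^p$, that $(\tau\otimes\tau)^{M_0}\ne0$, and that $\chi(M_0)\subset1+2q\mathbb Z_p$.

Then $\Gamma=\chi(M_0)$ is topologically generated by $\gamma^{2p^m}$ for some $m\ge0$. With $\mathcal O=\mathbb Z_p$ we have $\Lambda=\mathbb Z_p[[X]]$, where $1+X=[\gamma^{2p^m}]$.

Let $V_0=\mathbb Z_p$. Let $V_1$ be the lattice of trace zero elements of $\mathcal O_D$, with $\operatorname{diag}(a,b)$ acting as conjugation by $a$. For $k\ge1$, the twists of $V_0$ and $V_1$ by $\chi^k$ give, over a splitting field, the representations $\mathcal L_\lambda^{\mathbf N}$ for
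$$\lambda_k=(k,k,-k,-k)\qquad\text{and}\qquad\lambda_k'=(k+1,k-1,-k,-k)$$
respectively. The bounds of §4.3 are $h_{\lambda_k}=2k+1$ and $h_{\lambda'_k}=2k$. Let $\mathscr S_i\subset\mathbb A^1_{\mathcal W}$ be the support of $\mathscr H^*$ for $V_i$.

### 6.2. The weight $V_1$

**Proposition 6.2.1.** *For every $K^p$, every point of $\mathscr X_{V_1}$ is isolated.*

*Proof.* A cocompact lattice in $\mathrm{PGL}_4(\mathbb R)$ has no cohomology with coefficients in an irreducible algebraic representation that is not self-dual. This is the Borel–Wallach vanishing theorem [BW00, II.6.12 and VII.6.7]. The dual of $\mathcal L_{\lambda'_k}$ has highest weight $(k,k,1-k,-1-k)\ne\lambda'_k$. So $H^*(K,\mathcal L_{\lambda_k'})=0$.

By Propositions 4.2.2 and 4.3.1, $\mathscr S_1$ contains no point $(\chi^k,a^{-1})$ with $k\geq 1$ and $v_p(a)<2k$. By Lemma 2.2.1, it contains no irreducible component of $\mathscr Z^{\rm rig}$. Thus $\mathscr S_1^{\rm rig}$ meets each affinoid in a finite set.

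Let $(\mathcal U,h)$ be a slope datum with $\mathcal U$ connected, so that $R=\mathcal O(\mathcal U)$ is a Dedekind domain. The open set $\mathcal U$ contains a nonempty rigid affinoid. Only finitely many points of that affinoid lie in the support of the finite $R$-module $H^*(K,\mathscr D_R)_{\le h}$. This module is therefore torsion, and so has finite length. Hence the preimage of $\mathscr Z_{\mathcal U,h}$ in $\mathscr X_{V_1}$ is the adic spectrum of an Artinian ring. These preimages form an open cover. ∎

### 6.3. The trivial weight

We use the definite quaternion algebra over $\mathbb Q$ of discriminant $\ell_1\ell_2\ell_3$. Put $n=4$ for odd $p$ and $n=3$ for $p=2$. Take the tame level that is principal of level $n$ and maximal elsewhere. It is neat.

Let $F'=\sum c'_iT^i$ be the Fredholm series of $U_p$ for this quaternion algebra, on the weight disc containing the character $z\mapsto z$. The coordinate on the disc is $X'=\kappa(\gamma)-1$. By [LWX, Theorem 3.16], $c'_i$ lies in a power of the maximal ideal of $\mathbb Z_p[[X']]$ whose exponent grows quadratically in $i$. So $F'$ defines a Fredholm hypersurface $\mathscr Z'$ over $\mathcal W'=\operatorname{Spa}(\mathbb Z_p[[X']])^{\rm an}$.

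**Lemma 6.3.1.** *The space $\mathscr Z'$ has infinitely many points of characteristic $p$.*

*Proof.* By [LWX, Theorem 1.3], there are integers $n_j\to\infty$ with the following property. At every weight $x$ with $0<v_p(X'(x))<1$, exactly $n_j$ slopes are at most $\varphi(q)\,j\,v_p(X'(x))$. So the Newton polygon has a vertex at $n_j$, and
$$v_p(c'_{n_j}(x))\le n_j\,\varphi(q)\,j\,v_p(X'(x)).$$
The right side is less than $1$ near the boundary, so $p\nmid c'_{n_j}$. Thus $F'$ modulo $p$ is an entire series over $\mathbb F_p((X'))$ that is not a polynomial. It has infinitely many zeros. ∎

**Proposition 6.3.2.** *There is a tame level $K^p$ for $\mathbf G$ with the following property. If $k\ge1$, $(z^{2k+1},a^{-1})\in\mathscr Z'$ and $v_p(a)<k+\frac12$, then $(\chi^k,a^{-2})\in\mathscr S_0$.*

*Proof.* Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. We write $\times$ for normalized parabolic induction.

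*Step 1: two representations of $\mathrm{GL}_2$.* By classicality [Buz, Proposition 4] and the Jacquet–Langlands correspondence, the given point comes from a unitary cuspidal representation $\pi$ of $\mathrm{GL}_2(\mathbb A)$ of weight $2k+3$. Its conductor is bounded independently of the point. It is an unramified twist of Steinberg at each $\ell_i$. Its central character is a Dirichlet character modulo $n$, hence quadratic.

An unramified twist of Steinberg at $p$ would have slope $k+\frac12$. So $\pi_p=\mu_1\times\mu_2$ with $\mu_1,\mu_2$ unramified, and these characters are unitary by Deligne's theorem. We order them so that
$$a^2=p^{2k+2}\mu_1(p)^2 .$$

Fix once and for all a cuspidal representation $\pi_0$ of weight $2$ and trivial central character that is Steinberg at $p$ and supercuspidal at $\ell_1$ and $\ell_2$. To see that one exists, use the adjoint group of the quaternion algebra ramified at $\{\infty,p,\ell_1,\ell_2\}$. The product of its groups of points at these places is compact, and it acts freely on the adelic quotient when the level elsewhere is small. So every irreducible representation of this product occurs automorphically. Choose one that is trivial at $\infty$ and $p$ and has dimension greater than one at $\ell_1$ and $\ell_2$, and transfer it to $\mathrm{GL}_2$.

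*Step 2: transfer to $\mathbf G$.* Ramakrishnan [Ram] constructs an isobaric automorphic representation $\Pi=\pi\boxtimes\pi_0$ of $\mathrm{GL}_4(\mathbb A)$ whose local parameters are the tensor products of those of $\pi$ and $\pi_0$. At $\ell_1$ and $\ell_2$, the parameter is an irreducible representation of $W_{\mathbb Q_{\ell_i}}\times\mathrm{SL}_2$. So $\Pi$ is square-integrable there, and is therefore cuspidal. Its central character is the square of that of $\pi$, hence trivial. We have $\Pi_p=\mu_1\mathrm{St}\times\mu_2\mathrm{St}$.

The parameter of $\Pi_\infty$ is the sum of the representations of $W_{\mathbb R}$ induced from $(z/|z|)^{2k+3}$ and $(z/|z|)^{2k+1}$. So $\Pi_\infty\otimes\mathcal L_{\lambda_k}$ has nonzero $(\mathfrak{sl}_4,\mathrm{SO}_4)$-cohomology [Clo, Lemme 3.14].

Badulescu's correspondence [Bad, Theorem 5.1] transfers a discrete automorphic representation of $\mathrm{GL}_4$ to $B^\times$ whenever its local transfers are nonzero. The local transfer extends the usual one on square-integrable representations and commutes with parabolic induction. So $\Pi$ transfers to an automorphic representation $\Pi'$ of $\mathbf G(\mathbb A)$ with
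$$\Pi'_\infty=\Pi_\infty,\qquad\Pi'_p=\mu_1\tau\times\mu_2\tau,$$
where the twists are taken through the reduced norm.

As the point varies, $\Pi'$ is unramified outside a fixed finite set of primes. At each prime of that set, its component lies in one of finitely many Bernstein components, because the same holds for $\pi$. Hence there is a single $K^p$ under which every such $\Pi'$ has a nonzero fixed vector.

*Step 3: the eigenvalue of $U$.* By the geometric lemma, the Jacquet module $(\Pi'_p)_{\overline N}$ has the subquotient $\delta_{\overline P}^{1/2}\otimes(\mu_2\tau\otimes\mu_1\tau)$. This subquotient has nonzero $M_0$-invariants. Since $\delta_{\overline P}(t)=p^{-4}$ and $\operatorname{Nrd}(p)=p^2$, the element $t$ acts on it by $p^{-2}\mu_1(p)^2$.

By Jacquet's lemma, the map $(\Pi'_p)^I\to((\Pi'_p)_{\overline N})^{M_0}$ is surjective. By (3.2), it intertwines $[ItI]$ with $p^4t$. So $p^2\mu_1(p)^2$ is an eigenvalue of $[ItI]$ on $(\Pi'_p)^I$.

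By Matsushima's formula, the $K$-invariants of the finite part of $\Pi'$ occur in $H^*(K,\mathcal L_{\lambda_k})$. Our operator $U$ is $\lambda_k(t)^{-1}=p^{2k}$ times the unnormalized one. It therefore has the eigenvalue $p^{2k+2}\mu_1(p)^2=a^2$. Since $v_p(a^2)<2k+1=h_{\lambda_k}$, Propositions 4.3.1 and 4.2.2 finish the proof. ∎

**Corollary 6.3.3.** *For this $K^p$, the space $\partial\mathscr X_{V_0}$ is infinite.*

*Proof.* Define a finite morphism $\psi:\mathbb A^1_{\mathcal W'}\to\mathbb A^1_{\mathcal W}$ by
$$\psi^*(1+X)=\bigl(\gamma^{-1}(1+X')\bigr)^{p^m},\qquad\psi^*T=T^2.$$
It sends $(z^{2k+1},a^{-1})$ to $(\chi^k,a^{-2})$.

Apply Lemma 2.2.1 to the weights $z^{2k+1}$ with $k\ge1$ and $\varphi(q)\mid2k$. With Proposition 6.3.2, it shows that the Zariski closed set $\psi^{-1}(\mathscr S_0)$ contains $\mathscr Z'^{\rm rig}$.

The space $\mathscr Z'$ is covered by affinoids whose rings are finite flat over Dedekind domains $\mathcal O(\mathcal U)$. Each irreducible component of such an affinoid is one-dimensional and has infinitely many points of characteristic zero. Hence $\psi(\mathscr Z')\subset\mathscr S_0$. By Lemma 6.3.1, $\mathscr S_0$ has infinitely many points of characteristic $p$, and $\mathscr X_{V_0}$ surjects onto $\mathscr S_0$. ∎

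*Proof of Theorem C.* Take $K^p$ as in Proposition 6.3.2 and $V=V_1$. The group $M_0$ is pro-$p$, so $\partial\mathscr X_{V_1}=\partial\mathscr X_{V_0}$ by Corollary 5.1.2. This space is infinite by Corollary 6.3.3. Each of its points is isolated in $\mathscr X_{V_1}$ by Proposition 6.2.1. The two choices of $D$ give the two cases of the theorem. ∎
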